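\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nz}{\mathcal{N}}

\title{Efficient Communication with\\ Imperfectly Informed Senders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two senders with opposed interests observe a state with errors of size $\sigma$ and can misreport at a cost. This paper determines, to first order as $\sigma\to0$, the least loss from wrong decisions and costly lies that any protocol can achieve, allowing for mediation, commitment, and rebuttals. The answer has a closed form. It depends on the tail of the senders' disagreement and not on the cost of lying. A graded version of public advocacy, with one report per sender, attains it. Plain public advocacy, with no mediator and no commitment, attains it up to logarithmic factors. Private consultation stays bounded away from efficiency.
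\end{abstract}

\section{Introduction}

Those who know most about a decision usually have a stake in it, and they spend resources to sway whoever decides. \citet{V22} shows that an organization can avoid this waste. It should hear two senders with opposed interests, in public and one after the other. The second sender stands ready to refute any false claim by the first, at great expense. No false claim is made, the expense is never incurred, and the decision is always right. This protocol is called \emph{public advocacy}.

The argument requires that the senders know exactly the same thing. Yet two division heads rarely hold identical forecasts, and two litigants rarely assess a case in the same way. When their information differs, even slightly, honest senders contradict each other. The receiver can no longer choose her beliefs about contradictions freely, and the threats that kept the senders honest are sometimes carried out. Does efficiency survive approximately? How much must be lost? And would a more elaborate institution do better?

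This paper answers these questions. The receiver wants to know whether a state with density $f$ is positive. Sender~1 gains $v_1$ from one action, and sender~2 gains $v_2$ from the other. Each sees the state with an independent error of scale $\sigma$. The organization's loss is the expected cost of wrong decisions plus the expected cost of lies. The main result (Theorem~\ref{thm:main}) is that the least loss over all protocols and equilibria satisfies
\begin{equation}\label{eq:main}
L^*(\sigma)\sim f(0)\,\min\{v_1,v_2\}\,\frac{\sigma}{\kappa_\sigma}\qquad\text{as }\sigma\to0,
\end{equation}
where $\kappa_\sigma$ is a hazard rate in the tail of the senders' disagreement. For standard logistic or Laplace errors, $\kappa_\sigma\to1$. For standard normal errors, $\kappa_\sigma\sim\sqrt{\log(1/\sigma)/2}$.

A receiver who could see the signals would lose only $O(\sigma^2)$. Almost all of the loss in \eqref{eq:main} is therefore strategic. The cost of lying does not appear in the formula: making every lie a thousand times dearer has no first-order effect. What matters is how often cases are close, what the less interested sender has at stake, and how quickly large disagreements become rare.

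The first part of the paper establishes what cannot be done. Private consultation has a loss bounded away from zero, however small the errors. No other protocol improves on \eqref{eq:main}, even with a mediator, a committed receiver, and any number of rounds.

The second part shows what advocacy can do. In \emph{graded advocacy}, the first sender files a claim, and a more modest claim succeeds with lower probability. The second sender can overturn the claim by meeting a burden of proof. A clerk tells the receiver the verdict, which she is willing to follow. This protocol attains \eqref{eq:main}, provided that the sender with the smaller stake speaks second. Finally, I remove the clerk. The original public advocacy game, where the receiver sees both reports and commits to nothing, has an equilibrium with loss $O(\sigma\log(1/\sigma))$ (Theorem~\ref{thm:plain}).

Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:protocols} contains the results, and Section~\ref{sec:disc} examines their scope. Section~\ref{sec:conc} concludes. The appendix extends \eqref{eq:main} to state-dependent stakes and extends the lower bound to many colluding senders.

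\section{Literature}\label{sec:lit}

The closest work is \citet{V22}, from which I take the decision problem, the notion of reach, and the public advocacy protocol. That paper mentions imperfectly informed senders as a variant but does not analyze them. The costless equilibria of \citet{BR91} and \citet{EF09} also rely on common information. So do the analyses of simultaneous reporting in \citet{V23} and \citet{SV26}. The idea of accepting a claim unless an opponent refutes it goes back at least to \citet{LS95}.

Misreporting costs are modeled as in \citet{KOS07} and \citet{K09}. \citet{KLS21} allow several such senders to hold conditionally independent signals and derive comparative statics for a given game. \citet{FK26} quantify the waste in separating equilibria of the canonical signaling model. Here the waste is minimized over all protocols. \citet{BS21} design dispute resolution for parties who are privately informed about their cost of producing evidence. That disputes arise in close cases, and become rare as the parties' errors shrink, is the theme of \citet{PK84}.

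\citet{KNPW} study two opposed agents with correlated signals and free reports. They show that, under a full-rank condition, only constant mechanisms are incentive compatible. My lower bound also exploits the constant-sum nature of the conflict, and it measures how much must be spent to escape this kind of impossibility. \citet{B04} and \citet{AL14} study noisy senders in cheap talk, where the receiver can exploit a rich set of actions. \citet{A12} show that subgame-perfect implementation can be fragile to small departures from common information, which is one reason not to take Theorem~\ref{thm:plain} for granted.

Several ideas come from other settings. Surplus should be destroyed after the events that are most indicative of cheating \citep{AMP91,M03}, and with normal errors these events lie far in the tail \citep{Mi99}. Graded approval probabilities can deter falsification \citep{PRS22}. The proof of Theorem~\ref{thm:plain} reduces public advocacy to a signaling game with an outside grade, like that of \citet{DG14}. It then obtains an equilibrium as a limit of finite games, in the manner of \citet{Ma96}.

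\section{The model}\label{sec:model}

A receiver (she) chooses $a^+$ or $a^-$. The state $\theta\in\R$ has finite variance and a positive, Lipschitz density $f$. Sender $j\in\{1,2\}$ (he) privately observes
\[
s_j=\theta+\sigma\varepsilon_j .
\]
The errors are independent of each other and of $\theta$. They have positive, log-concave densities $g_1,g_2$ on $\R$.

\emph{Payoffs.---} The receiver's gain from $a^+$ over $a^-$ is $u(\theta)$, where $u$ is nondecreasing and Lipschitz, $u(0)=0$, and $u'(0)>0$. Sender~1 obtains $v_1>0$ from $a^+$, and sender~2 obtains $v_2>0$ from $a^-$. Each obtains zero from the other action. Appendix~\ref{app:stakes} lets these \emph{stakes} depend on the state.

\emph{Costly talk.---} A report is a real number. Filing $r$ costs sender $j$ the amount $c_j(|r-s_j|)$. The function $c_j$ is strictly increasing, locally Lipschitz, and unbounded, with $c_j(0)=0$. For some $\gamma>0$, $c_j(y)\ge y^\gamma$ for all small $y$. Linear and quadratic costs are examples. The \emph{reach} $R_j=c_j^{-1}(v_j)$ is the size of the lie that exhausts $j$'s stake.

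\emph{Protocols.---} A protocol is an extensive form with finitely or countably many rounds. Senders may exchange free messages with each other, with the receiver, and with a mediator, and may be called on to file any number of reports. Chance moves are independent of the state and the signals. The available moves do not depend on the signals, and a sender who is called on may file any number. Sender $j$ pays $K_j$, the supremum of the costs of the reports he files. The decision may be left to the receiver or fixed by a rule to which she commits.

\emph{Equilibrium.---} For lower bounds, an equilibrium is any Bayes--Nash equilibrium among the senders, given any decision rule. The equilibria I construct are perfect Bayesian (PBE), and the receiver does not commit in them.

\subsection{Definitions}

\emph{Loss.---} A decision is \emph{wrong} if it is $a^+$ when $\theta<0$, or $a^-$ when $\theta\ge0$. Writing $\E[X;B]$ for $\E[X\mathbf 1_B]$, the loss of an equilibrium is
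\[
L=\E\big[|u(\theta)|;\text{ wrong decision}\big]+\E[K_1+K_2].
\]
The first term is the \emph{decision loss} and the second is the \emph{waste}. Let $L^*(\sigma)$ be the infimum of $L$ over all protocols, decision rules, and equilibria.

\emph{Disagreement.---} Let $D=\varepsilon_2-\varepsilon_1$ have density $h$ and distribution function $H$. Both are log-concave. The hazard rate of the lower tail at quantile $p$ is
\[
\kappa(p)=\frac{h(H^{-1}(p))}{p},\qquad\text{and I set}\quad \kappa_\sigma=\kappa(\sqrt\sigma).
\]
I assume that $\kappa(p)\sim\kappa_0(\log(1/p))^\beta$ as $p\to0$, for some $\kappa_0>0$ and $\beta\ge0$. Standard logistic and Laplace errors have $(\kappa_0,\beta)=(1,0)$. Standard normal errors have $(\kappa_0,\beta)=(1,1/2)$. The assumption implies that, for $\alpha>0$,
\begin{equation}\label{eq:slow}
\kappa(p)\sim(2\alpha)^\beta\kappa_\sigma\qquad\text{if }p=\sigma^{\alpha+o(1)}.
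\end{equation}

\emph{Large errors.---} Let $\ell=\log(1/\sigma)$ and $m=A\sigma\ell$. Let $\Nz$ be the event that $\sigma|\varepsilon_j|\ge m/2$ for some $j$. Log-concave densities have exponentially bounded tails, so I can fix $A$ such that, for small $\sigma$,
\begin{equation}\label{eq:tail}
\Pr(\Nz)\le\sigma^{\gamma+10},\qquad g_j(e)\le\sigma^{10}\ \text{ for }|e|\ge m/\sigma,\qquad c_j(m)\ge\sigma^\gamma .
\end{equation}
With normal errors, $m=A\sigma\sqrt\ell$ suffices. Outside $\Nz$, we have $|s_j-\theta|<m/2$ and $|s_1-s_2|<m$.

\subsection{Preliminary remarks}\label{sec:prelim}

All limits are taken as $\sigma\to0$. Implied constants may depend on the primitives and on an auxiliary number $\xi$, but never on the protocol or the equilibrium. I use three elementary facts.

First, the density of $s_j$ is $f(s_j)+O(\sigma)$. Given $s_1\in[-1,1]$, the density of $\varepsilon_1$ is proportional to $g_1(e)f(s_1-\sigma e)$. It is therefore at most a constant times $g_1$, and
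\begin{equation}\label{eq:cond}
\Pr(s_2\le s_1+\sigma z\mid s_1)=H(z)+O(\sigma)\qquad\text{uniformly in }z\in\R,\ |s_1|\le1 .
\end{equation}
Second, if $\psi$ is a positive log-concave density, then $\psi(y-\theta)/\psi(y)$ is nondecreasing in $y$ when $\theta>0$ and nonincreasing when $\theta<0$. Also, a higher signal raises the posterior over $\theta$ in the sense of first-order stochastic dominance. Third, by Cauchy--Schwarz, an event of probability $O(\sigma^9)$ contributes $o(\sigma^4)$ to the decision loss.

\section{Communication protocols}\label{sec:protocols}

Table~\ref{tab} summarizes the results. The lower bounds rest on a deviation that is available in every protocol: a sender can act as though his signal were slightly different, and give up if doing so becomes too expensive.

\begin{table}[htbp]
\centering
\begin{tabular}{llll}
\toprule
Protocol & Logistic errors & Normal errors & Result\\
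\midrule
Private & bounded away from $0$ & bounded away from $0$ & Proposition~\ref{prop:private}\\
Any & at least $v f(0)\sigma$ & at least $v f(0)\sigma\sqrt{2/\ell}$ & Proposition~\ref{prop:lower}\\
Graded advocacy & $v f(0)\sigma$ & $v f(0)\sigma\sqrt{2/\ell}$ & Proposition~\ref{prop:graded}\\
Public advocacy & $O(\sigma\ell)$ & $O(\sigma\sqrt\ell)$ & Theorem~\ref{thm:plain}\\
\bottomrule
\end{tabular}
\caption{Loss to first order, where $v=\min\{v_1,v_2\}$ and $\ell=\log(1/\sigma)$.}\label{tab}
\end{table}

Fix an equilibrium and a number $\xi\in(0,1/4)$. For a signal profile $s=(s_1,s_2)$, let $x(s)$ be the probability of $a^+$. Put $x_1=x$, $x_2=1-x$, and
\[
k_j(s)=\E\big[\min\{K_j/v_j,\,1/\xi\}\mid s\big].
\]
Measured in units of his stake, sender $j$'s equilibrium payoff at $s$ is at most $x_j(s)-k_j(s)$.

\begin{lemma}[Imitation]\label{lem:imit}
There is a constant $C$, depending only on $\xi$ and the primitives, with the following property. If $|s_j'-s_j|\le1$, then type $s_j$ has a strategy that yields, against every $s_{-j}$ and in units of his stake, at least
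\[
x_j(s')-(1+\xi)k_j(s')-C|s_j'-s_j|,\qquad\text{where } s'=(s_j',s_{-j}).
\]
\end{lemma}
\begin{proof}
He behaves as type $s_j'$ would, until this calls for a report that costs type $s'_j$ more than $v_j/\xi$. From then on he files only truthful reports. Couple this play with equilibrium play at $s'$, and let $K_j$ refer to the latter. The two coincide unless $K_j>v_j/\xi$. That event has probability at most $\xi k_j(s')$, and on it he forgoes at most his stake. His cost is at most $\min\{K_j,v_j/\xi\}+Cv_j|s'_j-s_j|$, because $c_j$ is Lipschitz on $[0,c_j^{-1}(v_j/\xi)+1]$.
\end{proof}

Call a protocol \emph{private} if each sender chooses all his messages and reports without learning anything about the other's behavior.

\begin{proposition}[Private protocols]\label{prop:private}
There is $\underline L>0$ such that, for all small $\sigma$, every equilibrium of every private protocol has loss at least $\underline L$.
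\end{proposition}
\begin{proof}
Suppose that $L\to0$ along a sequence with $\sigma\to0$, and fix a small $d>0$. Let types $s_1\in[-d,0]$ imitate $s_1+d$, and let types $s_2\in[0,d]$ imitate $s_2-d$. In equilibrium these types obtain $o(1)$ in aggregate, because wrong decisions have vanishing probability. In a private protocol $k_j$ depends only on $s_j$. Since the density of $s_j$ is bounded above and away from zero on $[-d,d]$, the terms in $k_j$ in Lemma~\ref{lem:imit} are also $o(1)$ in aggregate. Put $Y(\theta)=\E[x(\theta+d+\sigma\varepsilon_1,\theta+\sigma\varepsilon_2)]$. Neither deviation is profitable, so both
\[
\int_{-d}^0 f(\theta)Y(\theta)\,d\theta\qquad\text{and}\qquad\int_{-d}^0 f(\theta+d)\,(1-Y(\theta))\,d\theta
\]
are at most $Cd^2\sup f+o(1)$. Their sum is at least $d\min_{[-d,d]}f$, a contradiction for small $d$.
\end{proof}

Interactive protocols escape this argument because one sender's spending can respond to the other's claim. The next result bounds how well such a response can work. Under the efficient rule, shifting a signal by $d$ would change the decision with probability about $f(0)d$. To deter the shift, expected spending must rise by a comparable amount. But the shift multiplies the likelihood of all but very rare events by at most $e^{\kappa_\sigma d/\sigma}$. Spending can rise enough only if it is already of order $\sigma/\kappa_\sigma$.

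\begin{proposition}[All protocols]\label{prop:lower}
Along any sequence of protocols and equilibria with $\sigma\to0$ and $L=O(\sigma)$,
\[
\frac{\E[K_1]}{v_1}+\frac{\E[K_2]}{v_2}\ \ge\ (1-o(1))\,\frac{f(0)\,\sigma}{\kappa_\sigma}.
\]
\end{proposition}
\begin{proof}
Fix $\xi\in(0,1/4)$ and put
\[
\delta=\sigma^{1/2-\xi},\qquad p=\sigma^{1/2+2\xi},\qquad \eta=\sqrt\xi/\kappa(p),\qquad d=\eta\sigma .
\]
Then $d=O(\sigma)$, and $\sigma\delta$, $\delta p$ and $m\sigma/\delta^2$ are all $o(d)$. Let $w$ equal $1$ on $[-\delta,\delta]$, vanish outside $[-2\delta,2\delta]$, and be linear in between.

\emph{Step 1: two measures.} Let $\nu$ be the measure on $\R^2$ with density $\sigma^{-1}h((s_2-s_1)/\sigma)$. It is the law of the signals under a flat prior. Let $\nu'$ have density $\sigma^{-1}h((s_2-s_1)/\sigma+\eta)$. It is the image of $\nu$ when $s_1$ is raised by $d$, and also when $s_2$ is lowered by $d$.

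Let $\varphi(s)$ be bounded by a constant and vanish unless $|s_j|\le3\delta$, for a given $j$. Since $f(\theta)/f(s_j)=1+O(\sigma|\varepsilon_j|)$ there,
\begin{equation}\label{eq:flat}
\E\big[\varphi(s)/f(s_j)\big]=\int\varphi\,d\nu+O(\sigma\delta).
\end{equation}
If moreover $\varphi\ge0$, then
\begin{equation}\label{eq:compare}
\int\varphi\,d\nu'\le e^{\sqrt\xi}\int\varphi\,d\nu+O(\delta p).
\end{equation}
To see this, let $z=H^{-1}(p)$, and let $\lambda$ be the right derivative of $\log h$ at $z$, which is positive for small $p$. Concavity gives $h(y)\le h(z)e^{\lambda(y-z)}$ for all $y$. Integrating up to $z$ gives $\lambda\le\kappa(p)$. Hence $h(y+\eta)\le e^{\sqrt\xi}h(y)$ for $y\ge z$. The remaining region, where $s_2-s_1<\sigma z$ and $|s_j|\le3\delta$, has $\nu'$-measure $6\delta H(z+\eta)$. This is at most $6\delta p\,e^{\sqrt\xi}$, by log-concavity of $H$.

\emph{Step 2: incentives.} Let type $s_1$ imitate $s_1+d$ with probability proportional to $w(s_1)/f(s_1)$. Separately, let type $s_2$ imitate $s_2-d$ with probability proportional to $w(s_2)/f(s_2)$. Neither deviation is profitable. By Lemma~\ref{lem:imit} and \eqref{eq:flat},
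\begin{align}
\int w(s_1-d)\,[x-(1+\xi)k_1]\,d\nu'&\le\int w(s_1)\,[x-k_1]\,d\nu+O(\sigma\delta),\label{eq:ic1}\\
\int w(s_2+d)\,[1-x-(1+\xi)k_2]\,d\nu'&\le\int w(s_2)\,[1-x-k_2]\,d\nu+O(\sigma\delta).\label{eq:ic2}
\end{align}
Add these and use $\int w(s_2+d)\,d\nu'=\int w(s_2)\,d\nu$. We obtain $I(x)\le B_1+B_2+o(d)$, where
\begin{align*}
I(x)&=\int[w(s_1-d)-w(s_2+d)]\,x\,d\nu'+\int[w(s_2)-w(s_1)]\,x\,d\nu,\\
B_1&=(1+\xi)\int w(s_1-d)\,k_1\,d\nu'-\int w(s_1)\,k_1\,d\nu,\\
B_2&=(1+\xi)\int w(s_2+d)\,k_2\,d\nu'-\int w(s_2)\,k_2\,d\nu .
\end{align*}

\emph{Step 3: $I(x)=d+o(d)$.} Let $x^*=\mathbf 1\{s_1\ge0\}$. Given $s_1=y$, we have $s_2=y+\sigma D$ under $\nu$, and $s_2+d=y+\sigma D$ under $\nu'$. The terms in $w(y+\sigma D)$ cancel, and
\[
I(x^*)=\int_0^\infty[w(y-d)-w(y)]\,dy=d.
\]
The region $|s_2-s_1|>2m$ contributes $O(\delta\Pr(\Nz))$ to $I(x)-I(x^*)$. Elsewhere, both brackets in $I$ are $O(m/\delta)$, and they vanish unless $\delta/2\le|s_1|\le3\delta$. Let $\varphi$ equal $|x-x^*|$ on this last set and zero off it. Outside $\Nz$, a departure from $x^*$ on this set is a wrong decision with $|\theta|\ge\delta/4$. Since $L=O(\sigma)$, it follows that $\E[\varphi]=O(\sigma/\delta)$. By \eqref{eq:flat} and \eqref{eq:compare}, the integrals of $\varphi$ under $\nu$ and $\nu'$ are $O(\sigma/\delta)$ as well. Thus $I(x)-I(x^*)=O(m\sigma/\delta^2)=o(d)$.

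\emph{Step 4: spending.} Put $W_j=\int_{|s_j|\le3\delta}k_j\,d\nu$. By \eqref{eq:flat},
\[
W_j\le(1+o(1))\frac{\E[K_j]}{v_jf(0)}+o(d)=O(\sigma).
\]
Shifting the argument of $w$ by $d$ changes $w$ by at most $d/\delta$. Hence \eqref{eq:compare} gives $B_j\le[(1+\xi)e^{\sqrt\xi}-1]W_j+o(d)$. Combining this with Steps 2 and 3, and using \eqref{eq:slow},
\[
\frac{\E[K_1]}{v_1}+\frac{\E[K_2]}{v_2}\ge(1-o(1))\,\frac{\sqrt\xi}{(1+\xi)e^{\sqrt\xi}-1}\cdot\frac{f(0)\,\sigma}{(1+4\xi)^\beta\kappa_\sigma}.
\]
The result follows by letting $\xi\to0$.
\end{proof}

\subsection{Graded advocacy}\label{sec:graded}

Suppose that $v_2\le v_1$. Otherwise, exchange the senders and replace $\theta$ by $-\theta$, which leaves $D$ unchanged. Set
\[
\delta=\sqrt\sigma/\ell^{\beta+2},\qquad q(t)=e^{t/\delta},\qquad b(t)=t-c_2^{-1}\big(v_2\,q(t)\big)\qquad(t\le0).
\]
Graded advocacy has three stages.
\begin{enumerate}
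\item Sender~1 files $r_1$. His \emph{claim} $t=\min\{r_1,0\}$ is shown to sender~2.
\item Sender~2 files $r_2$. He \emph{rebuts} the claim if $r_2\le b(t)$.
\item After a rebuttal, the verdict is $a^-$. Otherwise it is $a^+$ with probability $q(t)$, and $a^-$ with the remaining probability. A clerk shows the receiver only the verdict, and she then chooses freely.
\end{enumerate}
For $r_1\ge0$, this is the rule of \citet{V22}. What is new is that a negative report can still succeed, which gives sender~1 a reason to be cautious.

\begin{proposition}[Graded advocacy]\label{prop:graded}
For small $\sigma$, graded advocacy has a PBE in which the receiver follows the verdict. In every such PBE,
\[
\E[K_2]\le(1+o(1))\,v_2f(0)\,\sigma/\kappa_\sigma,
\]
while $\E[K_1]$ and the decision loss are $o(\sigma/\kappa_\sigma)$.
\end{proposition}
\begin{proof}
Suppose the verdict is followed. A rebuttal is worth $v_2q(t)=c_2(t-b(t))$ to sender~2. Whatever he believes, he therefore rebuts if $s_2<t$, and reports truthfully if $s_2>t$. He pays only when he rebuts, and then at most $v_2q(t)$. Let $G$ be the distribution function of $s_2$ given sender~1's information. Sender~1 maximizes
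\[
v_1q(t)\,(1-G(t))-c_1(|r_1-s_1|).
\]
This is continuous in $r_1$ and negative beyond his reach, so an optimal strategy exists. Fix any optimal strategy. Put $\Delta=10\delta\ell$ and $J=(-\Delta,m)$. Note that $m/\delta\to0$.

\emph{Step 1: signals outside $J$.} A claim $t>s_1+m$ costs at least $c_1(m)$, so it is optimal only if $v_1(1-G(s_1+m))\ge c_1(m)$. The expectation of $1-G(s_1+m)$ is at most $\Pr(\Nz)$. By Markov's inequality and \eqref{eq:tail}, such claims have probability $O(\sigma^{10})$. Costs are bounded by the stakes, so I may disregard these claims and assume $t\le s_1+m$.

If $s_1\le-\Delta$, then $q(t)=O(\sigma^{10})$. This bounds the probability of $a^+$ and both senders' costs. If $s_1\ge m$, then the truth yields $v_1(1-G(0))$. Hence
\[
v_1\Pr(a^-,\,s_1\ge m)+\E[K_1;s_1\ge m]\le v_1\Pr(s_1\ge m,\,s_2\le0)\le v_1\Pr(\Nz).
\]
Thus signals outside $J$ contribute $O(\sigma^{10})$ to the waste and to the probability of a wrong decision. If $s_1\in J$, then $|\theta|\le2\Delta$ outside $\Nz$. The decision loss is therefore $O(\Delta^2)=O(\sigma/\ell^{2\beta+2})=o(\sigma/\kappa_\sigma)$.

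\emph{Step 2: sender 1's spending.} Let $s_1\in J$. The report $s_1-m$ is negative and costs $O(m)$. Comparing it with the optimal report gives
\begin{equation}\label{eq:safe}
q(t)G(t)+K_1/v_1\le q(t)-q(s_1-m)+G(s_1-m)+O(m).
\end{equation}
If $t\le s_1-m$, this gives $K_1\le v_1G(s_1-m)+O(m)$. If $|t-s_1|\le m$, then $K_1=O(m)$, because he uses the cheapest report that makes the claim $t$. Since $\E[G(s_1-m)]\le\Pr(\Nz)$, we obtain $\E[K_1]=O(m\Delta)=o(\sigma/\kappa_\sigma)$.

\emph{Step 3: sender 2's spending.} Fix $\xi>0$. Let $z_0$ be the point to the left of the mode of $h$ at which $h(z_0)=(1+\xi)\sigma/\delta$, and put $p=H(z_0)$. Then $p\kappa(p)=(1+\xi)\sigma/\delta$. So $p=\sigma^{1/2+o(1)}$ and, by \eqref{eq:slow},
\begin{equation}\label{eq:pdelta}
p\,\delta\sim(1+\xi)\,\sigma/\kappa_\sigma .
\end{equation}
Also $z_0>-m/\sigma$, because $p>\Pr(\Nz)$. For small $\sigma$,
\begin{equation}\label{eq:chord}
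H(z)-p\ge h(z_0)(z-z_0)\qquad\text{for }z_0\le z\le m/\sigma .
\end{equation}
Up to the mode, this holds because $h$ is nondecreasing. Beyond it, the left side is bounded away from zero, while the right side is $O(m/\delta)$.

Let $s_1\in J$ and write $t=s_1+\sigma z$. Suppose $z>z_0$. The report $s_1+\sigma z_0$ is negative and costs $O(m)$. Optimality and \eqref{eq:cond} give
\[
q(t)(1-H(z))\ge q(t)\,e^{-(z-z_0)\sigma/\delta}(1-p)-O(m)\ge q(t)\big[1-p-(z-z_0)\sigma/\delta\big]-O(m).
\]
By \eqref{eq:chord}, $(z-z_0)\sigma/\delta\le(H(z)-p)/(1+\xi)$. Hence $q(t)(H(z)-p)\le O(m)$. This last bound is trivial when $z\le z_0$. In both cases,
\[
q(t)G(t)\le p\,e^{(s_1+m)/\delta}+O(m).
\]
The density of $s_1$ on $J$ is $f(0)+o(1)$. Integrating over $J$ yields
\[
\E[K_2]\le(1+o(1))\,v_2f(0)\,p\,\delta+O(m\Delta).
\]
The bound on $\E[K_2]$ follows from \eqref{eq:pdelta}, since $\xi$ is arbitrary and plays no role in the protocol.

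\emph{Step 4: the receiver.} We have $\E[u(\theta);\text{verdict }a^+]\ge\E[u(\theta);\theta>0]-L>0$ for small $\sigma$. Likewise $\E[u(\theta);\text{verdict }a^-]<0$. She strictly prefers to follow both verdicts.
\end{proof}

Sender~1 raises his claim until the marginal risk of a rebuttal offsets the marginal gain $1/\delta$. He is then rebutted with probability about $\sigma/(\delta\kappa_\sigma)$, on a range of signals of effective width $\delta$. The width cancels from the product. It is chosen nearly as large as accuracy permits, because this pushes rebuttals into the tail, where they are most informative about exaggeration.

\begin{theorem}[The least loss]\label{thm:main}
As $\sigma\to0$,
\[
L^*(\sigma)\sim f(0)\min\{v_1,v_2\}\,\sigma/\kappa_\sigma .
\]
Graded advocacy attains this loss to first order when the sender with the smaller stake speaks second.
\end{theorem}
\begin{proof}
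Proposition~\ref{prop:graded} gives the upper bound and shows that $L^*=O(\sigma)$. Proposition~\ref{prop:lower} then gives the lower bound, since $K_1+K_2\ge\min\{v_1,v_2\}(K_1/v_1+K_2/v_2)$.
\end{proof}

With perfect information, either sender may speak first. With noise, the order matters. The proof of Proposition~\ref{prop:graded} does not use $v_2\le v_1$, so Proposition~\ref{prop:lower} shows that the wrong order multiplies the loss by the ratio of the larger stake to the smaller. Graded advocacy also retains an approximate form of robustness to collusion.

\begin{corollary}[Collusion]\label{cor}
Suppose that the receiver follows the verdict.
\begin{enumerate}
\item[(i)] In a PBE of graded advocacy, no joint deviation raises both senders' ex ante payoffs by more than $O(\sigma/\kappa_\sigma)$, even if the senders can make it binding.
\item[(ii)] If the senders first engage in any form of free, non-binding communication, every PBE has loss $O(\sigma\ell)$.
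\end{enumerate}
\end{corollary}
\begin{proof}
(i) In units of their stakes, the senders' payoffs sum to at most $1$ under any strategies. In equilibrium they sum to at least $1-L/\min\{v_1,v_2\}$.

(ii) Sender~2's response does not depend on his beliefs. Step~1 and \eqref{eq:safe} in the last proof hold whatever sender~1 has learned, with $G(t)$ on the left of \eqref{eq:safe} read as the probability of a rebuttal. In \eqref{eq:safe}, $q(t)\le q(\min\{s_1+m,0\})$. The integral of $q(\min\{s_1+m,0\})-q(s_1-m)$ over $J$ is at most $2m$, so the waste is $O(m)$.
\end{proof}

\subsection{Public advocacy}\label{sec:plain}

I now remove the clerk. Sender~1 files $r_1$, sender~2 sees it and files $r_2$, and the receiver sees both reports and decides.

The perfect-information strategies no longer form an equilibrium. With normal errors, a receiver who takes a high $r_1$ at face value is not moved by learning that $s_2$ is slightly negative. The rebuttal then loses its force, and exaggeration pays. In the equilibrium below, the burden of proof adjusts to each report so that the receiver is willing to honor it.

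\begin{theorem}[Public advocacy]\label{thm:plain}
For small $\sigma$, public advocacy has a PBE with waste $O(m)$ and decision loss $O(m^2)$. Its loss is thus $O(\sigma\log(1/\sigma))$, and it is $O(\sigma\sqrt{\log(1/\sigma)})$ with normal errors.
\end{theorem}
\begin{proof}
Let $\psi_j$ be the density of $\sigma\varepsilon_j$. Let $\rho(r)$ equal $R_2$ for $r\le0$, equal $0$ for $r\ge m$, and be linear in between. For a compactly supported belief $\mu$ about $s_1$, define
\[
M_0(\mu,y)=\int\E[u(\theta)\psi_2(y-\theta)\mid s_1=s]\,\mu(ds),\qquad M(\mu,r,y)=\int_0^1M_0(\mu,y-\lambda\rho(r))\,d\lambda .
\]
The sign of $M_0(\mu,y)$ is that of the receiver's expected gain from $a^+$ if she learns that $s_2=y$. By Section~\ref{sec:prelim}, $M_0(\mu,y)/\psi_2(y)$ is nondecreasing in $y$. The same holds for $M$, with $\psi_2$ replaced by its convolution with the uniform law on $[0,\rho(r)]$, which is log-concave. Both functions are continuous in their arguments, as long as the supports of the beliefs stay in a compact set.

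Say that $t\in[-\infty,\infty]$ \emph{fits} $(\mu,r)$ if $M(\mu,r,y)\le0$ for $y<t$ and $M(\mu,r,y)\ge0$ for $y>t$. The fitting thresholds form a nonempty closed interval, and fitting is preserved under limits.

\emph{Step 1: play after the first report.} Suppose the report $r$ induces the belief $\mu$, and $t$ is finite and fits $(\mu,r)$. Put $b=t-R_2$. The receiver chooses $a^-$ if and only if $r_2\le b$. Sender~2 files $b$ if $b<s_2\le t$, and is truthful otherwise. This is optimal for him by the definition of reach.

It is also optimal for her. Since $M(\mu,r,t)=0$, the function $M_0$ vanishes somewhere in $[t-\rho(r),t]$. So $M_0\ge0$ on $[t,\infty)$ and $M_0\le0$ on $(-\infty,t-\rho(r)]$. This justifies her response to truthful reports. At the pooled report $b$,
\begin{equation}\label{eq:pool}
\int_b^tM_0(\mu,y)\,dy=\int_b^{t-\rho(r)}M_0(\mu,y)\,dy\le0,\qquad\text{with equality if }r\le0 .
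\end{equation}
She attributes the unused reports in $(b,t]$ to $s_2=t$. If $t$ is infinite, $M_0$ does not change sign. She then takes a constant action, and sender~2 is truthful. In all cases, $a^+$ is chosen exactly when $s_2>t$.

\emph{Step 2: the first report.} Let $Q(s,t)=\Pr(s_2>t\mid s_1=s)$. It is continuous on $\R\times[-\infty,\infty]$, nondecreasing in $s$, and strictly decreasing in $t$. Given thresholds $t(r)$, type $s$ maximizes
\[
U(s,r)=v_1Q(s,t(r))-c_1(|r-s|).
\]
Lemma~\ref{lem:exist} in the appendix provides thresholds $t(r)$, an optimal strategy for sender~1, and beliefs $\mu_r$ consistent with it, with two properties for every $r$. The threshold $t(r)$ fits $(\mu_r,r)$. The belief $\mu_r$ is concentrated on the type $r$ and the types for which $r$ is optimal. Together with Step~1, this is a PBE. It remains to bound its loss.

\emph{Step 3: high signals.} I claim that $t(r)\le2m$ whenever $r\ge2m$. Suppose first that $\mu_r$ is concentrated on $[m,\infty)$. Here $\rho(r)=0$, and the integrand defining $M_0$ has the sign of
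\[
\int u(\theta)f(\theta)\,\frac{\psi_1(s-\theta)}{\psi_1(s)}\,\frac{\psi_2(y-\theta)}{\psi_2(y)}\,d\theta ,
\]
which is nondecreasing in both $s$ and $y$. It is positive at $s=y=m$. Indeed, ignoring the denominators, the states in $[m,m+\sigma]$ contribute at least a positive constant times $m/\sigma$, while by \eqref{eq:tail} the negative states contribute $O(\sigma^8)$ in absolute value. So $t(r)\le m$.

Suppose instead that $r$ is optimal for some type $s<m$. Then
\[
v_1Q(m,t(r))\ge v_1Q(s,t(r))\ge c_1(m)\ge\sigma^\gamma .
\]
But $Q(m,2m)=O(\sigma^{\gamma+10})$, by Section~\ref{sec:prelim} and \eqref{eq:tail}. So $t(r)<2m$, and the claim is proved.

A type $s\ge3m$ therefore obtains at least $v_1Q(s,2m)$ by telling the truth. Hence
\begin{equation}\label{eq:high}
v_1\Pr(a^-,\,s_1\ge3m)+\E[K_1;s_1\ge3m]\le v_1\Pr(\Nz).
\end{equation}

\emph{Step 4: low signals.} Let $F=\{t(r_1)<s_2\le-m\}$. On $F$ the receiver learns $s_2$ and weakly prefers $a^+$, so $\E[u(\theta);F]\ge0$. Thus
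\[
\E[|u(\theta)|;F,\,\theta<0]\le\E[u(\theta);\theta>0,\,\sigma\varepsilon_2\le-m]=O(\sigma^{\gamma+10}).
\]
On $F\setminus\Nz$ we have $\theta\le-m/2$, so $\Pr(F)=O(\sigma^{\gamma+9})$. If $s_1\le-2m$ and $a^+$ is chosen, then $F$ or $\Nz$ occurs. Every type of sender~1 has a nonnegative payoff, so
\begin{equation}\label{eq:low}
\E[K_1;s_1\le-2m]\le v_1\Pr(a^+,\,s_1\le-2m)=O(\sigma^{\gamma+9}).
\end{equation}
By Markov's inequality, $\Pr(s_1\le-2m,\,r_1>0)=O(\sigma^9)$.

By \eqref{eq:high} and \eqref{eq:low}, wrong decisions with $|\theta|>4m$ have probability $O(\sigma^9)$. The decision loss is therefore $O(m^2)$. Since $K_1\le v_1$, the same two bounds give $\E[K_1]=O(m)$.

\emph{Step 5: sender 2's spending.} He lies only on the event $\Lambda=\{t(r_1)-R_2<s_2\le t(r_1)\}$. There he pays at most $v_2$, and the decision is $a^-$. The equality in \eqref{eq:pool} gives $\E[u(\theta);\Lambda,\,r_1\le0]=0$. Hence
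\[
\E[|u(\theta)|;\Lambda,\,r_1\le0,\,\theta<0]\le\E[u(\theta);\theta>0,\,a^-]=O(m^2),
\]
and so $\Pr(\Lambda,\,r_1\le0,\,\theta<-4m)=O(m)$. The rest of $\Lambda$ is covered by the events $\{|\theta|\le4m\}$, $\{\theta>4m,\,a^-\}$, and $\{\theta<-4m,\,r_1>0\}$. Each has probability $O(m)$. Thus $\E[K_2]=O(m)$.
\end{proof}

The argument for Corollary~\ref{cor}(i) applies to this equilibrium too, with the bound $O(m)$.

\section{Discussion}\label{sec:disc}

The loss counts a unit spent by a sender like a unit lost by the receiver. This is a normalization. Multiplying $v_j$ and $c_j$ by a positive weight leaves behavior unchanged, so Theorem~\ref{thm:main} covers any positive welfare weights.

A sender who files several reports pays for his largest lie. Suppose instead that costs add up, and that the number of reports is at most a fixed $n$. Lemma~\ref{lem:imit} then holds with $C$ multiplied by $n$, the imitator giving up just before the imitated type's total cost would exceed $v_j/\xi$. Theorem~\ref{thm:main} is unchanged. Some restriction of this kind is needed, because unlimited repetition with additive costs can make any lie arbitrarily expensive \citep[see][]{DS22}.

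The errors enter the formula only through the tail of the disagreement. Standard logistic and Laplace errors have different variances but the same first-order loss. Thus, when the senders' information is already good, the way to reduce influence costs is to make serious misjudgments rarer. Tougher penalties for lying have no first-order effect.

Consulting more senders does not remove the loss if those on the same side can collude. With normal errors and any fixed number of senders, Appendix~\ref{app:many} gives a lower bound of the same order as Theorem~\ref{thm:main}. If all senders are on one side, the loss is bounded away from zero. Together with Proposition~\ref{prop:private}, this shows that the two ingredients of public advocacy, opposed interests and the chance to respond, matter even for approximate efficiency.

The results have limits. They are asymptotic, and they do not cover errors with bounded support or heavy tails. Theorem~\ref{thm:plain} asserts existence rather than uniqueness, and it is proved for constant stakes. Its equilibrium has the receiver choose $a^-$ at some histories where she is indifferent, whereas \citet{V22} breaks ties toward $a^+$. I do not know whether a protocol without a clerk can close the logarithmic gap between the two theorems.

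\section{Concluding remarks}\label{sec:conc}

When senders share the same information, the threat of a rebuttal elicits it for free. When they do not, some rebuttals must take place, and this paper has computed their least cost. No amount of mediation, commitment, or further debate improves, to first order, on one claim followed by one chance to rebut it. The case for public advocacy therefore extends beyond perfect information. Noise adds two design lessons: modest claims should earn partial credit, and the party with less at stake should be the one who responds.

\appendix
\section{Appendix}

\subsection{Existence of the first sender's strategy}

The notation is that of the proof of Theorem~\ref{thm:plain}, and $\sigma$ is fixed.

\begin{lemma}\label{lem:exist}
There are measurable thresholds $t(r)$, beliefs $\mu_r$, and a mixed strategy for sender~1 such that:
\begin{enumerate}
\item[(a)] every type $s$ uses only reports that maximize $U(s,\cdot)$;
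\item[(b)] $\mu_r$ is a version of the conditional law of $s_1$ given $r_1=r$;
\item[(c)] for every $r$, $t(r)$ fits $(\mu_r,r)$, and $\mu_r$ is concentrated on the type $r$ and the types for which $r$ is optimal.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict types and reports to the grid $2^{-n}\mathbb Z\cap[-n,n]$. Give the types full-support laws that converge weakly to the law of $s_1$. Force each type to be truthful with probability $1/n$. Every report then has positive probability, so the Bayesian beliefs $\mu_{n,r}$ depend continuously on the strategy. Identify $[-\infty,\infty]$ with a compact interval. Kakutani's theorem gives thresholds $t_n(r)$ that fit $(\mu_{n,r},r)$ and a strategy whose unforced reports are optimal against $t_n$. All reports used lie within $R_1$ of the type.

Pass to a subsequence along which two limits exist. The laws $\Pi_n$ of $(s,r,t_n(r))$, which are tight, converge weakly to some $\Pi$. The graphs of $t_n$ converge in the sense of Kuratowski to a closed set $\Gamma\subset\R\times[-\infty,\infty]$. Every section of $\Gamma$ is nonempty. Let $t(r)$ be the least element of the section at $r$. This function is lower semicontinuous, so $U(s,\cdot)$ attains its maximum for every $s$.

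Suppose that $r_n$ is optimal for $s_n$ in the $n$th game and that $(s_n,r_n,t_n(r_n))\to(s,r,t')$, possibly along a further subsequence. Every point $(r',t(r'))$ is a limit of points on the graphs of $t_n$. Hence
\[
v_1Q(s,t')-c_1(|r-s|)\ge U(s,r')\qquad\text{for all }r'.
\]
Taking $r'=r$ gives $t'\le t(r)$, because $Q$ is strictly decreasing in the threshold. Since $(r,t')\in\Gamma$, we conclude that
\begin{equation}\label{eq:star}
t'=t(r),\quad\text{and $r$ is optimal for $s$.}
\end{equation}
Forced reports have vanishing probability. So $\Pi$ is concentrated on triples $(s,r,t(r))$ with $r$ optimal for $s$. Disintegrating $\Pi$ gives a strategy and beliefs that satisfy (a) and (b), once the exceptional null set of types is assigned optimal reports.

Fix a rational $y$. Let $\chi(r,t)\ge0$ be continuous, have compact support in $\R\times[-\infty,\infty]$, and vanish for $t\le y$. Write $M(s,r,y)$ for the value of $M$ at the belief concentrated on $s$. Fitting gives $\int\chi(r,t)M(s,r,y)\,d\Pi_n\le0$. The integrand is bounded and continuous on $\{|r-s|\le R_1\}$, so the inequality holds for $\Pi$. Therefore $M(\mu_r,r,y)\le0$ for $\Pi$-almost every $r$ with $t(r)>y$. The opposite inequality for $t(r)<y$ follows in the same way. By continuity in $y$, (c) holds outside a null set of reports.

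For $r$ in this null set, choose grid points $r_n\to r$ with $t_n(r_n)\to t(r)$. Any weak limit point of $\mu_{n,r_n}$ satisfies (c), by closedness of fitting and by \eqref{eq:star}. The set of beliefs satisfying (c) is thus nonempty. It is compact for each $r$ and has a Borel graph. A Borel set with nonempty compact sections admits a Borel selection \citep[Theorem 18.18]{Ke95}, which completes the definition of $\mu_r$.
\end{proof}

\subsection{State-dependent stakes}\label{app:stakes}

Let sender~1 gain $V_1(\theta)$ from $a^+$, and let sender~2 gain $V_2(\theta)$ from $a^-$. As in \citet{V22}, $V_1$ is nondecreasing, $V_2$ is nonincreasing, and either may change sign. Assume that both are Lipschitz, that $|V_j|\le\bar v$, and that $v_j:=V_j(0)>0$.

\begin{proposition}
With state-dependent stakes, $L^*(\sigma)\sim f(0)\min\{v_1,v_2\}\,\sigma/\kappa_\sigma$.
\end{proposition}
\begin{proof}
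\emph{Lower bound.} The deviation of Lemma~\ref{lem:imit} now yields, in state $\theta$, at least
\[
V_j(\theta)x_j(s')-(v_j+\xi\bar v)k_j(s')-O(|s_j'-s_j|).
\]
Use it with probability proportional to $w(s_j)/(f(s_j)V_j(s_j))$. Since $fV_j$ is Lipschitz, \eqref{eq:ic1} and \eqref{eq:ic2} hold with two changes. The factor $1+\xi$ becomes $1+\xi\bar v/v_j$, and $k_j$ is multiplied by $v_j/V_j(s_j)=1+O(\delta)$. The second change alters $B_j$ by $o(d)$, and the first disappears as $\xi\to0$.

\emph{Upper bound.} Keep $q$ and $\delta$ as in Section~\ref{sec:graded}. Fix a strategy for sender~1 that is optimal when sender~2 rebuts exactly if $s_2\le t$. His payoff is $q(t)\E[V_1(\theta);s_2>t\mid s_1]-K_1$. For $s_1\in J$ this equals $V_1(s_1)q(t)(1-G(t))-K_1+O(\sigma)$, so the estimates in Steps~2 and~3 of Proposition~\ref{prop:graded} are unaffected.

Step~1 needs two adjustments. The truth may now have a negative payoff, but it is at least $-\bar v\,q(\min\{s_1,0\})\Pr(V_1(\theta)<0\mid s_1)$. The expectation of this term is $O(\sigma^{\gamma+10})$, because $V_1(\theta)<0$ only in states bounded away from zero on the negative side. So the bounds for $t>s_1+m$ and for $s_1\le-\Delta$ remain valid. For $s_1\ge m$, comparison with the truth gives $\E[V_1(\theta);a^-\mid s_1]+K_1\le\bar v\,G(0)$, and $V_1(\theta)\ge v_1$ outside $\Nz$. So that bound remains valid as well.

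It remains to induce sender~2's behavior. Show him only the claim, and set
\[
b(t)=t-c_2^{-1}\big(q(t)\hat v(t)\big),\qquad \hat v(t)=\E[V_2(\theta)\mid\text{claim }t,\ s_2=t].
\]
His expected stake given the claim is nonincreasing in $s_2$. If $\hat v(t)>0$, it is therefore optimal to rebut exactly when $s_2\le t$. His expected cost is then at most $\E[q(t)V_2(\theta);s_2\le t]$. Since $V_2(\theta)=v_2+o(1)$ when $s_1\in J$ and $\Nz$ fails, the bound on $\E[K_2]$ is unchanged.

To see that $\hat v>0$, note that every type $s_1\ge2m$ claims $0$. A negative claim would cost him at least $c_1(2m)\ge\sigma^\gamma$. It would improve on the truth by at most $\bar v\Pr(s_2\le0\text{ or }\theta<0\mid s_1)$, which is nonincreasing in $s_1$ and is $O(\sigma^{\gamma+10})$ at $2m$. Attribute unused claims to $s_1=0$. Then $\hat v(t)$ is an average of terms $\E[V_2\mid s_1=s,\,s_2=t]$ with $s<2m$ and, if $t=0$, of $\E[V_2\mid s_1\ge2m,\,s_2=0]$. By monotonicity, each term is at least the smaller of $\E[V_2\mid s_1=s_2=2m]$ and $\E[V_2\mid s_1\ge2m,\,s_2=2m]$. Both converge to $v_2>0$.
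\end{proof}

\subsection{More than two senders}\label{app:many}

Return to constant stakes. Let $n_+$ senders favor $a^+$ and $n_-$ favor $a^-$, with independent standard normal errors. Call each group a \emph{camp}. An equilibrium is \emph{camp-proof} if neither camp has a joint deviation that strictly raises the ex ante payoff of all its members, who may talk privately among themselves at any time. The waste now sums over all senders.

\begin{proposition}
Fix $n_+$ and $n_-$, and consider any sequence of protocols and camp-proof equilibria with $\sigma\to0$. If one camp is empty, the loss is bounded away from zero. Otherwise,
\[
L\ge(1-o(1))\,f(0)\,\min_jv_j\;\sigma\sqrt{\frac{1/n_++1/n_-}{\log(1/\sigma)}} .
\]
\end{proposition}
\begin{proof}
Let all members of a camp imitate types shifted by $d$ in their favored direction, and let them all give up as soon as one of them would. As in Lemma~\ref{lem:imit}, member $j$ obtains at least $x_j(s')-k_j(s')-\xi\sum_ik_i(s')-Cd$ in units of his stake.

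Suppose all senders favor $a^+$ and $L\to0$. Fix $d<1/C$, and let them deviate when $s_1\in[-d,0]$. Imitation reproduces equilibrium play in state $\theta+d$, so $a^+$ is chosen with probability tending to one and the terms in $k_i$ vanish. Every member gains, a contradiction. The case of $a^-$ is symmetric.

Otherwise, assume $L=O(\sigma)$, and label the senders so that $1$ favors $a^+$ and $2$ favors $a^-$. Let $\nu$ be the law of the whole signal vector under a flat prior. Let $\nu'$ be its image when the first camp's signals rise by $d$ or, equivalently, when the second camp's fall by $d$. Let $\bar D$ be the second camp's mean signal minus the first camp's, divided by $\sigma$. The density of $\nu'$ relative to $\nu$ is $h(\bar D+\eta)/h(\bar D)$, where $h$ is now the centered normal density with variance $\tau^2=1/n_++1/n_-$. So \eqref{eq:flat} and \eqref{eq:compare} hold with this $h$, for which $\kappa_\sigma\sim\sqrt\ell/\tau$.

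Let the two camps deviate, separately, with the probabilities used for senders $1$ and $2$ in Proposition~\ref{prop:lower}. In each camp some member fails to gain. This gives \eqref{eq:ic1} and \eqref{eq:ic2} with those two members' costs, up to an extra term $O(\xi)\sum_i\E[K_i]+o(d)$, whose implied constant does not depend on $\xi$. Step~3 is unchanged. Step~4 yields
\[
(1-o(1))\,d\le\big(\sqrt\xi+O(\xi)\big)\sum_i\frac{\E[K_i]}{v_if(0)},
\]
and the result follows as $\xi\to0$.
\end{proof}

\end{document}
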